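# Realizing lattice-ordered groups: always by regular rings, not always by AF algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the realization problem for von Neumann regular rings for lattice-ordered groups of arbitrary cardinality. Every abelian ℓ-group with order-unit is the ordered $K_0$-group of a unit-regular algebra over any prescribed field. The classical realizations by locally matricial algebras and AF C\*-algebras, on the other hand, do not extend to all cardinalities. Over $\mathbb Q$ and $\mathbb R$ they first fail at exactly $\aleph_2$.

## 1. Introduction

For a ring $R$, let $V(R)$ be the monoid of equivalence classes of idempotent matrices over $R$. If $R$ is unital, this is the monoid of finitely generated projective modules. Goodearl's realization problem [Go] asks which monoids occur as $V(R)$ for a regular ring $R$; see [Ar] for a survey. We treat the positive cones $G^+$ of abelian lattice-ordered groups (ℓ-groups). By Mundici's equivalence [Mu], such groups with an order-unit correspond to MV-algebras.

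An algebra over a field $k$ is *locally matricial* if it is a direct limit of finite products of full matrix algebras over $k$. AF C\*-algebras are not assumed separable.

### Previous results

- Every countable dimension group, in particular every countable abelian ℓ-group, is realized by a locally matricial algebra and by an AF algebra [El, EHS]. This underlies Mundici's interpretation of countable MV-algebras by AF algebras [Mu].
- Goodearl and Handelman [GH] extended the locally matricial realization, over every field, to cardinality $\aleph_1$.
- Wehrung [W1] constructed dimension groups of cardinality $\aleph_2$ that no regular ring realizes. Further counterexamples, also for real rank zero C\*-algebras, are in [W2].
- Above $\aleph_1$, positive results cover special classes, such as the continuous dimension scales of [GoW], which require order completeness. The recent realization theorem of [ABCPV] concerns countable monoids.
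- Lawson and Scott [LS] coordinatized countable MV-algebras by AF inverse monoids. Wehrung [W3] realized the positive cone of every abelian ℓ-group as the type monoid of a Boolean inverse semigroup.

To my knowledge, the case of arbitrary ℓ-groups was open for regular rings, for locally matricial algebras and for AF algebras.

### New results

**Theorem A.** *Let $k$ be a field and $G$ an abelian ℓ-group. There is a regular $k$-algebra $R$ with $V(R)\cong G^+$. If $u$ is an order-unit of $G$, then $R$ can be chosen unital and unit-regular, with $(K_0(R),[R])\cong(G,u)$.*

**Theorem B.** *There is a hyperarchimedean ℓ-group $G$ with order-unit, of cardinality $\aleph_2$, such that $G^+\not\cong V(R)$ for every locally matricial algebra $R$ over a field in which $-1$ is not a square.*

By [GH], the cardinal $\aleph_2$ is optimal.

**Theorem C.** *For some finite $n$ there is a hyperarchimedean ℓ-group $G$ with order-unit, of cardinality $\aleph_n$, such that $G^+\not\cong V(R)$ whenever*

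1. *$R$ is a locally matricial algebra over any field, or*
2. *$R$ is a C\*-algebra of real rank zero with $K_1(R)=0$, for example an AF algebra.*

All three theorems hold in ZFC. Theorems A and C show that unit-regular rings realize strictly more dimension groups than locally matricial algebras do. The counterexamples of [W1, W2] cannot show this, because no regular ring realizes them.

### Methods

The construction for Theorems B and C resembles one for the EMV-algebras of Dvurečenskij and Zahiri [DZ]. There, an algebra without a top element is treated as a union of MV-intervals below idempotents, and a top is then adjoined. Their basic example is a finitely supported sum of MV-algebras. Our construction can be viewed as an iterated analogue, with constants from a prescribed subgroup adjoined at each step. The idempotents lift uniquely to central idempotents of any realizing ring, so a realization restricts compatibly to all the intervals. We show that such compatible local realizations cannot exist.

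The resulting groups are condensates in the sense of Gillibert and Wehrung [GiW], and we borrow their use of free sets. The obstruction in Theorem C is in the spirit of Steenrod's problem on equivariant Moore spaces [Ca].

Theorem A uses Cohn's free field and the rational-closure calculus of [Co, Sc]. Lemma 2.2 is a free-field analogue of Crawley-Boevey's asymptotic formula for general representations of quivers [CB].

## 2. Proof of Theorem A

After replacing $k$ by an extension, assume that $k$ is infinite. Matrices with no rows or no columns are allowed, and $\mathbb N$ contains $0$.

The free algebra $k\langle Z\rangle$ on a set $Z$ embeds in its universal skew field of fractions $D$, the *free field*. We use two facts about the rank over $D$.

**(F1)** (Cohn [Co, Chapter 7].) The rank of a matrix over $k\langle Z\rangle$ is the least $r$ such that it factors over $k\langle Z\rangle$ as $AB$, where $A$ has $r$ columns. Hence substituting scalars for some of the variables cannot increase the rank.

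**(F2)** (Fortin and Reutenauer [FR].) Let $L=L_0+\sum_{j\ge1}z_jL_j$, with distinct variables $z_j$ and linear maps $L_j:k^n\to k^m$. Then
$$\operatorname{rk}L=\min_{W\le k^n}\Big(\operatorname{codim}W+\dim\sum_{j\ge0}L_jW\Big).$$

We also need a standard fact about ℓ-groups.

**Lemma 2.1.** *$G$ embeds, as an ℓ-group, in a reduced power $\mathbb Z^I/\mathcal F$.*

*Proof.* The group $G$ embeds in a product of totally ordered abelian groups. Consider a finite system of homogeneous integer linear equations and strict inequalities that is solvable in a totally ordered abelian group. It is solvable in $\mathbb Q$, by completeness of the theory of nontrivial divisible ordered abelian groups, and hence in $\mathbb Z$. So each factor embeds in an ultrapower of $\mathbb Z$. A product of ultrapowers is a reduced power. ∎

Fix such an embedding. Represent each $v\in G^+$ by a family $(d_i(v))_{i\in I}$ in $\mathbb N$. "Almost all $i$" refers to $\mathcal F$.

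### Generic matrices

Take the quiver with vertex set $G^+$ and with countably infinitely many arrows $v\to w$ for every ordered pair $(v,w)$, including $v=w$. Let $\mathcal A$ be its additive path category. The objects are finite lists of vertices, and the morphisms are matrices of $k$-linear combinations of paths. For an object $X=(v_1,\dots,v_m)$, put $|X|=\sum v_j\in G^+$.

Let $Z$ consist of variables $z_{\gamma,r,s}$, where $\gamma$ is an arrow and $r,s\ge1$. Any function $d:G^+\to\mathbb N$ defines an additive $k$-linear functor $\rho_d$ from $\mathcal A$ to matrices over $D$. It sends $v$ to $D^{d(v)}$, and an arrow $\gamma:v\to w$ to the matrix $(z_{\gamma,r,s})_{r\le d(w),\,s\le d(v)}$.

**Lemma 2.2.** *For each morphism $f$ of $\mathcal A$ there are finitely many integer linear forms $\lambda_j$, each involving finitely many of the numbers $d(v)$, such that*
$$\operatorname{rk}\rho_d(f)=\min_j\lambda_j(d)\qquad\text{for all }d:G^+\to\mathbb N.$$

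*Proof.* Suppose that an entry of $f$ contains a path of length at least two. Splitting it at an intermediate vertex $v$, write $f=g+pq$, where $pq$ is this single term. Then
$$\operatorname{rk}\rho_d\begin{pmatrix}g&p\\-q&1_v\end{pmatrix}=\operatorname{rk}\rho_d(f)+d(v).$$
After finitely many such steps, we may assume that all paths in $f$ have length at most one.

Group the rows and columns by vertex. Then
$$\rho_d(f)=\bigoplus_v C_v\otimes 1_{d(v)}+\sum_{\gamma,r,s}z_{\gamma,r,s}\,A_\gamma\otimes e_{rs}.$$
Here $C_v:E_v\to F_v$ and $A_\gamma:E_v\to F_w$ (for $\gamma:v\to w$) are maps of finite-dimensional $k$-spaces that do not depend on $d$. Only finitely many vertices and arrows occur.

Let $\mathcal B$ be the $k$-span of the coefficient matrices, including the constant one. By (F2), the rank is the minimum of
$$\varphi(W)=\operatorname{codim}W+\dim\mathcal BW,\qquad W\le\bigoplus_vE_v\otimes k^{d(v)}.$$
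We have $\varphi(W+W')+\varphi(W\cap W')\le\varphi(W)+\varphi(W')$, so there is a largest minimizing subspace.

The group $\prod_v GL_{d(v)}(k)$ acts on source and target, and conjugation preserves $\mathcal B$. The largest minimizer is therefore invariant under this group. Since $k$ is infinite, it is invariant under the algebra $\prod_vM_{d(v)}(k)$. Hence it has the form $\bigoplus_v W_v\otimes k^{d(v)}$, where we take $W_v=0$ if $d(v)=0$.

For any family of subspaces $W_v\le E_v$, put $W'_w=C_wW_w+\sum_{\gamma:v\to w}A_\gamma W_v$. Then
$$\mathcal B\Big(\bigoplus_v W_v\otimes k^{d(v)}\Big)\subseteq\bigoplus_w W'_w\otimes k^{d(w)},$$
with equality if $W_v=0$ whenever $d(v)=0$. Consequently
$$\operatorname{rk}\rho_d(f)=\min_{(W_v)}\ \sum_v d(v)\big(\dim E_v/W_v+\dim W'_v\big).$$
The coefficients are bounded nonnegative integers, so only finitely many forms occur. ∎

### The rational closure

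Define a category $\mathcal U$ with the same objects as $\mathcal A$. A morphism $X\to Y$ is a family of $D$-linear maps $f_i:\rho_{d_i}(X)\to\rho_{d_i}(Y)$, modulo equality for almost all $i$. Its rank is the class of $(\operatorname{rk}f_i)_i$ in $\mathbb Z^I/\mathcal F$. Thus $\operatorname{rk}1_X=|X|$, and $f:X\to Y$ is invertible exactly when $\operatorname{rk}f=|X|=|Y|$.

The functors $\rho_{d_i}$ define a functor $\mathcal A\to\mathcal U$, which we omit from the notation. Since $G$ is an ℓ-subgroup of $\mathbb Z^I/\mathcal F$, Lemma 2.2 shows that *every morphism of $\mathcal A$ has rank in $G^+$*.

Let $\mathcal C$ consist of the morphisms $aL^{-1}b$ of $\mathcal U$, where $a,L,b$ come from $\mathcal A$ and $L$ is invertible in $\mathcal U$. It contains the image of $\mathcal A$. It is an additive $k$-linear subcategory, because
$$aL^{-1}b+a'L'^{-1}b'=\begin{pmatrix}a&a'\end{pmatrix}\begin{pmatrix}L&0\\0&L'\end{pmatrix}^{-1}\begin{pmatrix}b\\b'\end{pmatrix},$$
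$$aL^{-1}b\,a'L'^{-1}b'=\begin{pmatrix}a&0\end{pmatrix}\begin{pmatrix}L&-ba'\\0&L'\end{pmatrix}^{-1}\begin{pmatrix}0\\b'\end{pmatrix}.$$
For $f=aL^{-1}b$, block elimination gives
$$\operatorname{rk}\begin{pmatrix}L&b\\a&0\end{pmatrix}=\operatorname{rk}L+\operatorname{rk}f.\tag{1}$$
So all morphisms of $\mathcal C$ have rank in $G^+$. If $f$ is invertible in $\mathcal U$, then so is the matrix in (1), and the lower right block of its inverse is $-f^{-1}$. In that case $f^{-1}\in\mathcal C$.

**Lemma 2.3.** *Let $f:X\to Y$ be a morphism of $\mathcal C$ of rank $r$. There are morphisms $s:(r)\to X$ and $t:Y\to(r)$ of $\mathcal C$ such that $tfs$ is invertible in $\mathcal C$.*

*Proof.* Write $f=aL^{-1}b$. Take as the entries of $s$ and $t$ distinct arrows that do not occur in $a,L,b$.

For almost all $i$, the matrix $L_i$ is invertible and $f_i$ has rank $d_i(r)$. Then $f_i$ has an invertible square submatrix of size $d_i(r)$. The matrix
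$$\begin{pmatrix}L_i&b_is_i\\t_ia_i&0\end{pmatrix}$$
has entries in $k\langle Z\rangle$. Substitute zeros and ones for the variables in $s_i$ and $t_i$, so that they select that submatrix. This leaves $a_i,L_i,b_i$ unchanged.

By (F1) and (1), the matrix $t_if_is_i$ before substitution has rank at least $d_i(r)$. It is therefore invertible. ∎

*Proof of Theorem A.* In Lemma 2.3, $fs$ has the same rank as $f$, so $f=fsh$ for some morphism $h$ of $\mathcal U$. It follows that
$$f\,s(tfs)^{-1}t\,f=f.\tag{2}$$
Hence all endomorphism rings of $\mathcal C$ are regular.

Now let $f=e$ be idempotent, and put $p=es$ and $q=(tes)^{-1}te$. Then $qp=1_{(r)}$, and $pq=e$ by (2). So every idempotent of $\mathcal C$ splits, with image $(\operatorname{rk}e)$. Taking $e=1_X$ gives $X\cong(|X|)$. Therefore $X\mapsto|X|$ identifies the monoid of isomorphism classes of $\mathcal C$ with $G^+$.

Put $R=\bigoplus_{v,w}\mathcal C((v),(w))$. This algebra is regular, since it is a directed union of endomorphism rings of $\mathcal C$. Its idempotent matrices are idempotents of $\mathcal C$, and they are classified up to equivalence by their ranks. Thus $V(R)\cong G^+$.

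If $u$ is an order-unit, take instead $R=\operatorname{End}_{\mathcal C}((u))$. Every object is a summand of a finite power of $(u)$, and idempotents split. So $\mathcal C$ is equivalent to the category of finitely generated projective $R$-modules, and $(V(R),[R])\cong(G^+,u)$. Finally, a regular ring with cancellative $V(R)$ is unit-regular [Go′, Theorem 4.5]. ∎

## 3. Idempotent intervals and the groups for Theorems B and C

**Lemma 3.1.** *Let $R$ be a unital regular ring or a unital C\*-algebra of real rank zero. Suppose that $(V(R),[1])=(G^+,u)$ for an ℓ-group $G$. If $a\wedge(u-a)=0$, then $R$ has a unique idempotent $e_a$ of class $a$. It is central, and $K_0(e_aR)$ is the ℓ-ideal generated by $a$.*

*Proof.* The decomposition $u=a+(u-a)$ gives an idempotent $e$ of class $a$. In the C\*-case we take $e$ to be a projection. Let $I$ and $J$ be the (closed) ideals generated by $e$ and $1-e$.

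An idempotent in $I\cap J$ has class at most $ma\wedge m(u-a)=0$ for some $m$. Every nonzero (closed) ideal contains a nonzero idempotent, so $I\cap J=0$. Thus $eR(1-e)=(1-e)Re=0$, and $e$ is central.

Any idempotent equivalent to $e$ lies in $eR$, and so equals $e$ by cancellation. The last assertion follows from $R=eR\times(1-e)R$. ∎

**Corollary 3.2.** *Every MV-algebra is the algebra of equivalence classes of idempotents of a unit-regular $k$-algebra. Every EMV-algebra arises in the same way from a regular $k$-algebra with central local units.*

*Proof.* The first statement follows from Theorem A and [Mu]. By the Basic Representation Theorem of [DZ], an EMV-algebra $M$ is an MV-algebra or a maximal ideal of one. Realize that MV-algebra by $R$, and take $\bigcup_a e_aR$, where $a$ runs over the idempotents of $M$. ∎

### The construction

Let $H_0,H_1,\dots,H_n$ be finitely generated subgroups of $\mathbb R$ with $1\in H_0\subseteq H_i$ for all $i$. For $S\subseteq\{1,\dots,n\}$, put $H_S=H_0+\sum_{i\in S}H_i$.

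For an infinite cardinal $\kappa$, let $\Omega=(\kappa\cup\{\infty\})^n$, where each factor is the one-point compactification of the discrete set $\kappa$. Write $S(x)=\{i:x_i\ne\infty\}$, and define
$$G=\{f:\Omega\to\mathbb R\ \text{ locally constant}\ :\ f(x)\in H_{S(x)}\text{ for all }x\}.\tag{3}$$
This is an ℓ-group of cardinality $\kappa$ with order-unit $1$. It is hyperarchimedean, because its elements have finite range.

For $n=1$ and $H_0=\mathbb Z$, the unit interval of $G$ is exactly the MV-algebra $M\cup M'$ that [DZ] obtain by adjoining a top to the EMV-algebra $M=\sum_\kappa(H_1\cap[0,1])$. Formula (3) is the iterated version.

For $x\in\Omega$ and $C\subseteq\kappa$, put
$$U_x=\{y:y_i=x_i\text{ for }i\in S(x)\},\qquad N(x,C)=\{y\in U_x:y_i\notin C\text{ for }i\notin S(x)\}.$$
The sets $N(x,C)$ are closed, and those with $C$ finite form a clopen neighbourhood base at $x$. Note that $h\chi_{U_x}\in G$ for every $h\in H_{S(x)}$.

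Suppose that $V(R)\cong G^+$, where $R$ belongs to one of the classes in Theorem C. An idempotent matrix of class $1$ is full, since $1$ is an order-unit. Passing to its corner preserves $V$, $K_1$ and the class of algebras. **We therefore assume from now on that $R$ is unital and $[1_R]=1$.**

By Lemma 3.1, each clopen $U\subseteq\Omega$ determines a central idempotent $e_U$ of class $\chi_U$. The quotient $R|_U=R/(1-e_U)R$ has $K_0$-group $G|_U$, the group of restrictions to $U$. For closed $N\subseteq\Omega$, put $R|_N=\varinjlim_{U\supseteq N}R|_U$. By continuity of $K_0$,
$$K_0(R|_N)=G|_N,\qquad K_0(R|_{\{x\}})=H_{S(x)}.$$

## 4. Proof of Theorem B

Let $\Lambda\subseteq\mathbb R$ be the free abelian group with basis $b_1=\frac12$, $b_2=\sqrt2$, $b_3=\sqrt3$, and put $\bar\Lambda=\Lambda/2\Lambda\cong\mathbb F_2^3$. Its seven nonzero vectors $v$ and seven two-dimensional subspaces $\ell$ are the points and lines of the Fano plane. Sums over $v\in\ell$ run over the three points of $\ell$.

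Use these 14 objects as the indices in (3). Let $H_0=2\Lambda$, and let $H_v$ and $H_\ell$ be the preimages in $\Lambda$ of $\mathbb F_2v$ and $\ell$. Take $\kappa=\omega_2$.

Suppose that a locally matricial $k$-algebra $R$ realizes $G$, where $-1$ is not a square in $k$. A *module over $U$* will mean a finitely generated projective $R|_U$-module, for $U$ clopen.

**Signs.** Choose a homomorphism $k^\times\to\mathbb F_2$ that sends $-1$ to $1$. For every locally matricial algebra $B$, the natural map $K_0(B)\otimes k^\times\to K_1(B)$ is an isomorphism, by Morita invariance, additivity and continuity.

An automorphism $g$ of a module over $U$ therefore determines an element of $G|_U\otimes\mathbb F_2$, and hence a locally constant function $\operatorname{sg}(g):U\to\bar\Lambda$. The map $\operatorname{sg}$ is additive for compositions and direct sums, invariant under isomorphism, and compatible with restriction. It has two further properties:

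- $\operatorname{sg}(g)(x)$ lies in the image of $H_{S(x)}$ in $\bar\Lambda$;
- the transposition of $P\oplus P$ has sign $[P]\bmod2\Lambda$.

**Halvings.** A *halving* of a module $Q$ is an isomorphism $\theta:P\otimes_kk^2\to Q$. If $\theta':P'\otimes k^2\to Q$ is another halving, then $[P]=[P']$, so there is an isomorphism $h:P'\to P$. Put
$$\delta(\theta,\theta')=\operatorname{sg}\big(\theta(h\otimes1)\theta'^{-1}\big).$$
This does not depend on $h$, since $\operatorname{sg}(g\oplus g)=0$. We have $\delta(\theta,\theta'')=\delta(\theta,\theta')+\delta(\theta',\theta'')$, and $\delta$ is additive for direct sums of halvings.

Choose modules $Q_1,Q_2,Q_3$ over $\Omega$ with constant classes $2b_1,2b_2,2b_3$. For $c=\sum c_jb_j$ with $c_j\in\mathbb N$, put $Q(c)=\bigoplus_jQ_j^{c_j}$.

Let $c_v\in\Lambda$ be the lift of the point $v$ with coordinates in $\{0,1\}$. For a line $\ell$ we have $\sum_{v\in\ell}c_v=2t_\ell$. Here the $j$-th coordinate of $t_\ell$ is $0$ if the $j$-th coordinate vanishes on $\ell$, and is $1$ otherwise. Rearranging summands gives a halving over $\Omega$,
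$$\tau_\ell:Q(t_\ell)\otimes k^2\to\bigoplus_{v\in\ell}Q(c_v).$$

**Local choices.** For each point $v$ and each $\alpha<\omega_2$, choose a halving $\theta_v^\alpha$ of $Q(c_v)$ over $\{y:y_v=\alpha\}$. For each incident pair $v\in\ell$ and each $\beta<\omega_2$, choose a halving $\theta_{\ell,v}^\beta$ of $Q(c_v)$ over $\{y:y_\ell=\beta\}$. These exist because $c_v\chi_U\in G^+$ for the clopen sets $U$ in question.

Consider the following locally constant functions, each with a base point $x$:

- $\delta\big(\bigoplus_{v\in\ell}\theta^\beta_{\ell,v},\tau_\ell\big)$, where $S(x)=\{\ell\}$ and $x_\ell=\beta$;
- $\delta(\theta_v^\alpha,\theta^\beta_{\ell,v})$ for $v\in\ell$, where $S(x)=\{v,\ell\}$, $x_v=\alpha$ and $x_\ell=\beta$.

In both cases $H_{S(x)}=H_\ell$. So the function takes its values in $\ell$ on $N(x,C)$, for some finite set $C$. Let $F(\{\alpha,\beta\})$ be the union of the finitely many such sets $C$ whose base points have all coordinates in $\{\alpha,\beta,\infty\}$.

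By a theorem of Hajnal and Máté ([HM]; see [EHMR, §46]), every map $F$ from two-element subsets of $\omega_2$ to finite subsets of $\omega_2$ has arbitrarily large finite free sets. Here *free* means that $\gamma\notin F(\{\alpha,\beta\})$ for all distinct $\alpha,\beta,\gamma$ in the set.

Use a free set of size 14 as the coordinates of a point $z\in\Omega$. Then $z$ is isolated. It lies in each of the above sets $N(x,C)$ for which $x$ agrees with $z$ on $S(x)$.

Restrict everything to $\{z\}$, and write $\theta_v=\theta_v^{z_v}$. Additivity of $\delta$ gives
$$\delta\Big(\bigoplus_{v\in\ell}\theta_v,\tau_\ell\Big)\in\ell\qquad\text{for every line }\ell.\tag{4}$$

**The contradiction.** Over $\{z\}$ the $K_0$-group is $\Lambda$, so each $Q_j$ has a halving $P_j\otimes k^2\to Q_j$. These induce halvings $\sigma_v$ of the modules $Q(c_v)$.

Compare $\bigoplus_{v\in\ell}\sigma_v$ with $\tau_\ell$. Each $j$ occurring in $t_\ell$ contributes a summand $Q_j\oplus Q_j\cong P_j\otimes k^2\otimes k^2$. On this summand the two halvings differ by the flip of $k^2\otimes k^2$, which transposes two of the four copies of $P_j$. Hence
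$$\delta\Big(\bigoplus_{v\in\ell}\sigma_v,\tau_\ell\Big)=\bar t_\ell.$$

Put $\epsilon_v=\delta(\theta_v,\sigma_v)$, and let $\lambda_\ell$ be the linear form on $\bar\Lambda$ with kernel $\ell$. Then (4) says
$$\sum_{v\in\ell}\lambda_\ell(\epsilon_v)=\lambda_\ell(\bar t_\ell).$$
Add these seven equations. The left sides sum to $0$, because the three nonzero forms vanishing at a given point sum to zero.

On the right, if $\lambda_\ell$ is a coordinate form, then $\lambda_\ell(\bar t_\ell)=0$. Otherwise $\bar t_\ell=(1,1,1)$. The three forms with two nonzero coefficients then contribute $0$, and the form with three contributes $1$. Thus $0=1$, a contradiction. ∎

A direct limit of finite products of finite symmetric inverse monoids linearizes over $\mathbb Q$ to a locally matricial algebra whose $V$ is the type monoid. So Theorem B also shows that the AF coordinatization theorem of [LS] fails at $\aleph_2$, even when arbitrary directed systems are allowed.

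## 5. Proof of Theorem C

"Case (1)" and "case (2)" refer to the two classes of algebras in Theorem C.

### From one algebra to a diagram

**Lemma 5.1.** *Take $\kappa=\omega_n$ in (3), and suppose that $R$ realizes $G$. Then there is a commutative diagram of unital algebras $(B_S)_{S\subseteq\{1,\dots,n\}}$ whose $K_0$-diagram is $(H_S)$ with its inclusions. In case (1) the $B_S$ are locally matricial. In case (2) they are separable C\*-algebras with $K_1=0$.*

*Proof.* Call an algebra *small* if it has countable dimension in case (1), or is separable in case (2). Subalgebras are unital, and in case (2) they are C\*-subalgebras.

Write $R_x=R|_{\{x\}}$. This algebra is locally matricial in case (1) and has $K_1=0$ in case (2). Call a small subalgebra $B\subseteq R_x$ *good* if it has the same property and $K_0(B)\to K_0(R_x)$ is an isomorphism.

Every small subalgebra lies in a good one. Indeed, first adjoin representatives for the countable group $K_0(R_x)$. Then build an increasing sequence of small subalgebras, at each step killing the countable kernel on $K_0$. At each step also kill $K_1$ in case (2), or enlarge to a countable increasing union of matricial subalgebras in case (1). The (closed) union is good.

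By induction on $|S(x)|$, we choose a good $B_x\subseteq R_x$, a countable set $C_x\subseteq\kappa$, and a homomorphism $s_x:B_x\to R|_{N_x}$, where $N_x=N(x,C_x)$. For $y\in N_x$, let $s_{xy}:B_x\to R_y$ be $s_x$ followed by restriction. We require:

- (a) $s_{xx}$ is the inclusion;
- (b) $K_0(s_x)$ sends each $h\in H_{S(x)}$ to the constant function $h$;
- (c) if $w\ne x$ and $x\in N_w$, then $N_x\subseteq N_w$, $\ s_{wx}(B_w)\subseteq B_x$, and $s_xs_{wx}$ equals $s_w$ followed by restriction to $N_x$.

Given $x$, only finitely many $w$ occur in (c), and each has $S(w)\subsetneq S(x)$. Choose a good $B_x$ containing all the $s_{wx}(B_w)$. Lift countable generating sets of $B_x$ and of the algebras $s_w(B_w)$ to $R$. The lifts generate a small subalgebra $T\subseteq R$ whose image in $R_x$ is $B_x$.

The kernel of $R\to R_x$ is the (closed) union of the ideals $(1-e_U)R$, over clopen neighbourhoods $U$ of $x$. The kernel of $T\to B_x$ is small, so it lies in the (closed) sum of countably many of these ideals. It therefore vanishes in $R|_{N(x,C)}$ for some countable $C$. For such $C$, the image of $T$ in $R|_{N(x,C)}$ maps isomorphically onto $B_x$. Let $s_x$ be the inverse.

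Enlarge $C$ to contain all the $C_w$. Then (a) and (c) hold. Each of the countably many functions $K_0(s_x)(h)$ equals $h$ near $x$, so a further countable enlargement gives (b). This defines $C_x$.

Now choose $z_n,z_{n-1},\dots,z_1$ in this order, with $z_i\in\omega_i$. At step $i$, consider the points $x$ with
$$x_j\in\{z_j,\infty\}\ \ (j>i),\qquad x_i=\infty,\qquad x_j\in\omega_j\cup\{\infty\}\ \ (j<i).$$
The union of their sets $C_x$ has cardinality at most $\aleph_{i-1}$. Choose $z_i$ outside it.

Let $z^S$ agree with $z$ on $S$ and equal $\infty$ elsewhere. Then $z^{S'}\in N_{z^S}$ whenever $S\subseteq S'$. The algebras $B_S=B_{z^S}$ and the maps $s_{z^Sz^{S'}}$ form a commutative diagram by (a) and (c). By (b), it has the required $K_0$. ∎

### A finite diagram with no realization

Let $E$ be the connective algebraic K-theory spectrum $K(k)$ of a field, or the connective complex K-theory spectrum $ku$. In both cases $\pi_0E=\mathbb Z$, and truncation is a ring map $E\to H\mathbb Z$. Call an $E$-module *free* if it is a finite sum of unshifted copies of $E$. All colimits and base changes below are derived.

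**Lemma 5.2.** *There are a finite simplicial complex $Y$ and a class $a\in H^3(Y;\mathbb Z)$ such that, for every such $E$, the class $a$ is not in the image of $E^3(Y)\to H^3(Y;\mathbb Z)$.*

*Proof.* Let $Y$ be homotopy equivalent to the 8-skeleton of a finite-type model of $K(\mathbb Z,3)$, and let $a$ be the fundamental class. The Milnor operation $Q_1$ sends $a$ to $a^2$ modulo 2, and to $\pm\beta P^1a$ modulo 3. These classes have degrees 6 and 8. They are nonzero by the Cartan–Serre computation of the cohomology of $K(\mathbb Z,3)$.

Let $\tau\in H^0(E;\mathbb F_p)$ be truncation followed by reduction modulo $p$. It suffices to show that $Q_1\tau=0$ for some $p\in\{2,3\}$.

For $E=ku$, this holds for every $p$ [Ad, Part III, §16]. For $E=K(k)$, choose $p\ne\operatorname{char}k$. By Suslin [Su], the $p$-completions of $K(\bar k)$ and $ku$ are equivalent spectra. Completion does not change mod $p$ cohomology. The resulting map $K(k)\to ku^\wedge_p$ sends $1\in\pi_0$ to a $p$-adic unit. So $\tau$ is pulled back from $H^0(ku;\mathbb F_p)$, and $Q_1\tau=0$. ∎

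**Lemma 5.3.** *There are a finite poset $\mathcal Q$ and a $\mathcal Q$-diagram $M$ of finitely generated free abelian groups such that, for every such $E$, the diagram $M$ is not $\pi_0$ of a $\mathcal Q$-diagram of free $E$-modules.*

*Proof.* Let $\mathcal P$ be the poset of nonempty simplices of $Y$. Form $\mathcal P^+$ by adding two incomparable elements $t_0,t_1$ above $\mathcal P$. Define a diagram of chain complexes on $\mathcal P^+$ by
$$C(\sigma)=\text{the simplicial chains of }\sigma,\qquad C(t_0)=\mathbb Z[0],\qquad C(t_1)=\mathbb Z[3].$$
The maps are the inclusions, the augmentations, and the restrictions of a fixed cocycle representing $a$.

Let $d=\dim Y$ and $\mathcal Q=\mathcal P^+\times2^{\{1,\dots,d\}}$. We encode each complex as a cube. Put
$$M(q,\{1,\dots,j\})=C_{d-j}(q)\qquad(0\le j\le d),$$
and put $0$ at the other vertices of the cube. The edges between the displayed vertices carry the differentials. This is a commutative diagram because $\partial^2=0$. The total cofibre of the cube $M(q,-)$ is $C(q)$, naturally in $q$.

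Suppose that $M\cong\pi_0\widetilde M$ for a diagram $\widetilde M$ of free $E$-modules. The diagram $H\mathbb Z\otimes_E\widetilde M$ has homotopy only in degree zero, so it is equivalent to $M$. Let $T(q)$ be the total cofibre of $\widetilde M(q,-)$. Then
$$H\mathbb Z\otimes_ET\simeq C$$
as diagrams on $\mathcal P^+$. The cubes at $t_0$ and $t_1$ each have a single nonzero vertex, so $T(t_0)\simeq E$ and $T(t_1)\simeq\Sigma^3E$.

Base change to $H\mathbb Z$ preserves the lowest nonzero homotopy group of a connective $E$-module. It therefore detects equivalences between connective modules. Since simplices are acyclic, every map $T(\sigma)\to T(t_0)$ is an equivalence.

The realization of $\mathcal P$ is the barycentric subdivision of $Y$. We obtain $E$-module maps
$$E\wedge Y_+\simeq\operatorname*{hocolim}_{\mathcal P}T(t_0)\xleftarrow{\ \simeq\ }\operatorname*{hocolim}_{\sigma\in\mathcal P}T(\sigma)\longrightarrow\Sigma^3E,$$
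and hence a class in $E^3(Y)$. Its image in integral cohomology is represented by
$$C_*(\operatorname{sd}Y)\xleftarrow{\ \simeq\ }\operatorname*{hocolim}_{\sigma\in\mathcal P}C(\sigma)\xrightarrow{\ \simeq\ }C_*(Y)\xrightarrow{\ \pm a\ }\mathbb Z[3].$$
The two equivalences give the usual subdivision identification. So $a$ lifts to $E^3(Y)$, contrary to Lemma 5.2. ∎

### Conclusion

For $q\in\mathcal Q$, define subgroups of $A=\bigoplus_{r\in\mathcal Q}M(r)$ by
$$A_{(q,1)}=\bigoplus_{r\le q}M(r),\qquad A_{(q,0)}=\ker\big(A_{(q,1)}\to M(q)\big).$$
They increase along the poset $J=\mathcal Q\times\{0<1\}$, and $A_{(q,1)}/A_{(q,0)}\cong M(q)$ naturally in $q$.

Embed the free abelian group $\mathbb Z\oplus A$ in $\mathbb R$, sending the first summand to the integers. Put
$$n=|J|,\qquad H_0=\mathbb Z,\qquad H_j=\mathbb Z\oplus A_j\quad(j\in J).$$
Let $G$ be the group (3) with $\kappa=\omega_n$.

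Suppose that an algebra in case (1) or (2) realizes $G$. Restrict the diagram of Lemma 5.1 to the sets $\{i\in J:i\le j\}$. This gives a $J$-diagram of algebras $B_j$ whose $K_0$-diagram is $(H_j)$.

Apply connective algebraic K-theory in case (1), and connective topological K-theory in case (2). We obtain a diagram of $E$-modules $K(B_j)$, with $E=K(k)$ or $E=ku$ respectively. The product map
$$K_0(B_j)\otimes\pi_*E\to\pi_*K(B_j)$$
is an isomorphism. In case (1) this follows from Morita invariance, additivity and continuity. In case (2) it follows from Bott periodicity and $K_1(B_j)=0$. Thus each $K(B_j)$ is a free $E$-module.

Each inclusion $H_{(q,0)}\subseteq H_{(q,1)}$ splits as a map of groups, with quotient $M(q)$. Hence
$$q\longmapsto\operatorname{cofibre}\big(K(B_{(q,0)})\to K(B_{(q,1)})\big)$$
is a diagram of free $E$-modules whose $\pi_0$ is $M$. This contradicts Lemma 5.3. ∎

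**Remaining questions.** The integer $n$ in Theorem C has not been optimized, and I do not know whether $\aleph_2$ suffices over $\mathbb C$. These results do not decide whether every abelian ℓ-group is realized by a real rank zero C\*-algebra when $K_1\ne0$ is allowed. Nor do they decide the realization problem for general countable refinement monoids.
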